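\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{url,hyperref}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\GL}{GL}
\newcommand{\K}{{\mathbb K}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[PBW Bases for Quantum Drinfeld Hecke Algebras]
{A Short Proof of the PBW Theorem for\\ Quantum Drinfeld Hecke Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Levandovskyy and
Shepler characterizing quantum Drinfeld Hecke algebras over an arbitrary
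field. We write down a basis for the ideal of relations which is visibly
complementary to the Poincar\'e-Birkhoff-Witt monomials. The proof that it
spans the ideal is one induction, on the number of letters to the right of a
relation. We use no Gr\"obner bases, Diamond Lemma, auxiliary
representation, or homological algebra.
\end{abstract}

\maketitle

\section{Introduction}

The graded Hecke algebras of Drinfeld~\cite{Drinfeld} and
Lusztig~\cite{Lusztig} and the symplectic reflection algebras of Etingof and
Ginzburg~\cite{EG} are built from a finite group $G$ acting on a vector space
$V$ by requiring commutators of vectors to lie in the group algebra.
Levandovskyy and Shepler~\cite{LS} replaced these commutators with
$q$-commutators. Their main theorem~\cite[Theorem~7.6]{LS} lists four
conditions on the parameters which hold exactly when the resulting algebra
has a Poincar\'e-Birkhoff-Witt (PBW) basis. In this article, we give a short
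proof of that theorem in its full generality: the field, the finite linear
group, and the quantum parameters are all arbitrary.

The difficulty in such a theorem is the linear independence of the ordered
monomials, and three methods are in common use (see the
survey~\cite{SWsurvey}). The first is to prove that rewriting leads to unique
normal forms. Levandovskyy and Shepler do so with Buchberger's criterion for
noncommutative Gr\"obner bases, while Naidu~\cite{Naidu} and
Shroff~\cite{Shroff} treat more general algebras with Bergman's Diamond
Lemma~\cite{Bergman}. The second is deformation theory: Shepler and
Witherspoon~\cite{SW} and Walton and Witherspoon~\cite{WW} extend the theorem
of Braverman and Gaitsgory~\cite{BG} on Koszul algebras to group and Hopf
actions. The third is to construct the regular representation by hand, as
Griffeth~\cite[Theorem~2.1]{Griffeth} does in the nonquantum case. The first
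two methods rest on a general theorem that supplies the independence. The
third requires a long verification that recursively defined operators satisfy
the relations, which is omitted in~\cite{Griffeth}.

We turn the independence into a spanning problem. The ideal of relations is
spanned by products $u\,r\,w\,t_g$, where $r$ is a defining relation, $u$ and
$w$ are words, and $t_g$ is a group element. We call $w$ the \emph{tail}.
Modulo products with shorter tails, we may sort the tail, and we may trade
its first letter for a letter of $r$. These two moves carry every product
into the span of an explicit set $C$, and $C$ complements the ordered
monomials because a certain matrix is triangular. The group may scramble the
order of the letters, but it preserves the length of a tail, so it enters
this argument in a single line. We never compare two ways of rewriting a
word. The only computation is the one already needed to see that the four
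conditions are necessary.

The ingredients have classical sources. The set $C$ is modeled on the
Schreier generators of a one-sided ideal in a free algebra (see
Lewin~\cite{Lewin}). The two moves correspond to the disjoint and the
overlapping reductions in~\cite{Bergman}. Isolating the smallest letter and
applying the Jacobi identity is a step in the textbook proof for Lie
algebras~\cite[Section~17.4]{Humphreys}. The expansions in
Section~\ref{ConditionsSection} are essentially those of~\cite{LS}. What we
add is the induction on tails inside the skew group algebra, which we have
not found in the literature. No result from these sources is used in the
proof.

We fix notation in Section~\ref{DefinitionsSection}. In
Section~\ref{BasesSection}, we show that the PBW property follows from the
vanishing of three families of elements. In Section~\ref{ConditionsSection},
we expand these elements and read off the theorem.

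\section{Quantum Drinfeld Hecke Algebras}\label{DefinitionsSection}

Let $V$ be a vector space with basis $v_1,\ldots,v_n$ over a field $\K$, and
let $G\subset\GL(V)$ be a finite group. A \emph{word} of length $d\geq 0$ is a
product $v_{i_1}\cdots v_{i_d}$ in the tensor algebra $T(V)$. It is
\emph{standard} if $i_1\leq\cdots\leq i_d$. The skew group algebra
$\cA=T(V)\#G$ has basis $\{w\,t_g: w\text{ a word},\ g\in G\}$ and product
\[
(a\,t_g)(b\,t_h)=a\,g(b)\,t_{gh}\qquad\text{for } a,b\in T(V),
\]
with $t_1=1$. Note that $g(w)$ is a linear combination of words of the same
length as $w$.

For $1\leq i,j\leq n$, choose any nonzero scalars $q_{ij}$ and any elements
$\kappa(v_i,v_j)=\sum_{g}\kappa_g(v_i,v_j)\,t_g$ of the group algebra $\K G$.
Write $Q=(q_{ij})$ and
\[
s_{ij}=v_jv_i-q_{ij}v_iv_j,\qquad r_{ij}=s_{ij}-\kappa(v_i,v_j).
\]
Let $I$ be the two-sided ideal of $\cA$ generated by all $n^2$ elements
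$r_{ij}$, and put $\cH_{Q,\kappa}=\cA/I$. The following terminology is
from~\cite{LS}.

\begin{definition}
The algebra $\cH_{Q,\kappa}$ is a \emph{quantum Drinfeld Hecke algebra} when
\[
B=\{w\,t_g: w\text{ a standard word},\ g\in G\}
\]
projects to a basis of $\cH_{Q,\kappa}$, that is, when $\cA=\Span B\oplus I$.
\end{definition}

The \emph{quantum polynomial algebra} is
$S_Q(V)=T(V)/\langle s_{ij}:i<j\rangle$. One calls $Q$ a \emph{quantum system
of parameters} if $q_{ii}=1$ and $q_{ij}q_{ji}=1$ for all $i,j$, and one calls
$\kappa$ a \emph{quantum $2$-form} if $\kappa(v_i,v_i)=0$ and
$\kappa(v_j,v_i)=-q_{ij}^{-1}\kappa(v_i,v_j)$ for all $i,j$. For $h$ in $G$,
write $h(v_j)=\sum_i h^j_i\,v_i$. The \emph{quantum minor}
\[
{\det}_{ijk\ell}(h)=h^i_k h^j_\ell-q_{ij}\,h^i_\ell h^j_k
\]
is the coefficient of $v_\ell v_k$ in
$h(s_{ij})=h(v_j)h(v_i)-q_{ij}h(v_i)h(v_j)$.

\begin{definition}
For $h$ in $G$ and indices $i<j$ (respectively, $i<j<k$), the
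\emph{obstructions} are the following elements of $I$:
\begin{align*}
X_{ij}&=r_{ji}+q_{ji}\,r_{ij},\quad\text{together with }X_{ii}=r_{ii}
   \text{ for every } i,\\
Y_{ij}(h)&=t_h\,r_{ij}\,t_{h^{-1}}-\sum_{k<\ell}{\det}_{ijk\ell}(h)\,r_{k\ell},\\
Z_{ijk}&=\bigl(r_{jk}v_i-q_{ij}\,r_{ik}v_j+q_{ik}q_{jk}\,r_{ij}v_k\bigr)\\
&\qquad-\bigl(v_kr_{ij}-q_{jk}\,v_jr_{ik}+q_{ij}q_{ik}\,v_ir_{jk}\bigr).
\end{align*}
\end{definition}

\section{Poincar\'e-Birkhoff-Witt Bases}\label{BasesSection}

In this section, we exhibit a complement to $\Span B$ in $\cA$ and show that
it equals $I$ when the obstructions vanish. Define
\[
C=\{u\,r_{jk}\,w\,t_g:\ u,w\text{ words},\ g\in G,\ j<k,\
v_jw\text{ standard}\}\ \subset\ I .
\]

\begin{lemma}\label{complement}
For any $Q$ and $\kappa$, the elements of $B$ and $C$ together form a basis of
$\cA$.
\end{lemma}

\begin{proof}
A nonstandard word factors uniquely as $u\,v_kv_j\,w$ with $j<k$ and $v_jw$
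standard: the factor $v_jw$ is its longest standard suffix. In the basis of
$\cA$, replace each such $u\,v_kv_j\,w\,t_g$ by
\[
u\,r_{jk}\,w\,t_g=u\,v_kv_j\,w\,t_g-q_{jk}\,u\,v_jv_k\,w\,t_g
-u\,\kappa(v_j,v_k)\,w\,t_g .
\]
This produces $B\cup C$. On the right side, the second word precedes the first
alphabetically, and the last term expands into shorter words. The replacement
is therefore unitriangular when the basis is listed by length of word and then
alphabetically, with ties broken arbitrarily.
\end{proof}

\begin{prop}\label{spanning}
If all obstructions are zero, then $C$ spans $I$.
\end{prop}

\begin{proof}
Let $I_d$ be the span of all products $u\,r_{jk}\,w\,t_g$ with $j<k$ whose tail
$w$ has length at most $d$, so that $I_d=0$ for $d<0$. Each $I_d$ is a left
ideal of $\cA$, because $Y_{jk}(h)=0$ and
\[
t_h\cdot u\,r_{jk}\,w\,t_g=h(u)\,(t_h\,r_{jk}\,t_{h^{-1}})\,h(w)\,t_{hg}.
\]
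Also $I_d\,t_h\subset I_d$ and $I_dV\subset I_{d+1}$. Hence $\bigcup_d I_d$ is a
two-sided ideal. It contains every $r_{ij}$ since the $X$'s vanish, so it
equals $I$.

By induction on $d$, it suffices to show that $I_d\subset\Span C+I_{d-1}$. The
right side is stable under left multiplication by words and right
multiplication by each $t_g$. We thus need only consider $r_{jk}\,w$ with $j<k$
and $w$ of length $d$. Write $\equiv$ for congruence modulo $I_{d-1}$. We have
two moves.

\smallskip
(a) \emph{Sort the tail.} If $w=w'\,v_bv_a\,w''$ with $a<b$, then
\[
r_{jk}\,w-q_{ab}\,r_{jk}\,w'\,v_av_b\,w''
=(r_{jk}\,w')\,r_{ab}\,w''+r_{jk}\,\bigl(w'\kappa(v_a,v_b)\,w''\bigr).
\]
Both terms on the right lie in $I_{d-2}$, the first because $I_{d-2}$ is a left
ideal. Repeating this step gives $r_{jk}\,w\equiv c\,r_{jk}\,w^*$, where $c$ is
a scalar and $w^*$ is the standard rearrangement of $w$.

\smallskip
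(b) \emph{Trade the first letter.} If $w=v_iw'$ with $i<j$, then multiplying
$Z_{ijk}=0$ on the right by $w'$ gives
\[
r_{jk}\,v_iw'\ \equiv\ q_{ij}\,r_{ik}\,v_jw'-q_{ik}q_{jk}\,r_{ij}\,v_kw',
\]
since the other three terms have the shorter tail $w'$.

\smallskip
By (a), we may assume that $w$ is standard. If $v_jw$ is standard too, then
$r_{jk}\,w$ lies in $C$. Otherwise $w=v_iw'$ with $i<j$, and we apply (b).
Every letter in the new tails $v_jw'$ and $v_kw'$ has index at least $i$, so
(a) turns $r_{ik}\,v_jw'$ and $r_{ij}\,v_kw'$ into multiples of elements of $C$.
\end{proof}

\section{Conditions on Parameters}\label{ConditionsSection}

We now prove the theorem of Levandovskyy and Shepler by expanding the
obstructions.

\begin{theorem}[{\cite[Theorem~7.6]{LS}}]\label{main}
The algebra $\cH_{Q,\kappa}$ is a quantum Drinfeld Hecke algebra precisely when
all of the following are satisfied.
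\begin{enumerate}
\item[(i)] $Q$ is a quantum system of parameters, and the action of $G$ on $V$
extends to an action on $S_Q(V)$ by algebra automorphisms.
\item[(ii)] $\kappa$ is a quantum $2$-form.
\item[(iii)] Whenever $h\in G$ and $i<j<k$, the vector
\begin{align*}
E_{ijk}(h)&=\bigl(q_{ik}q_{jk}\,h(v_k)-v_k\bigr)\,\kappa_h(v_i,v_j)
+\bigl(q_{jk}\,v_j-q_{ij}\,h(v_j)\bigr)\,\kappa_h(v_i,v_k)\\
&\qquad+\bigl(h(v_i)-q_{ij}q_{ik}\,v_i\bigr)\,\kappa_h(v_j,v_k)
\end{align*}
is zero.
\item[(iv)] Whenever $g,h\in G$ and $i<j$,
\[
\kappa_{h^{-1}gh}(v_i,v_j)=\sum_{k<\ell}{\det}_{ijk\ell}(h)\,\kappa_g(v_k,v_\ell).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We claim that the obstructions always lie in $\Span B$, and that they all
vanish if and only if (i)--(iv) hold. The theorem follows from this claim.
Indeed, if $\cA=\Span B\oplus I$, then the obstructions lie in
$\Span B\cap I=0$. Conversely, if they vanish, then
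$\cA=\Span B\oplus\Span C=\Span B\oplus I$ by Lemma~\ref{complement} and
Proposition~\ref{spanning}.

We check the claim for each family. First,
\begin{align*}
X_{ii}&=(1-q_{ii})\,v_i^2-\kappa(v_i,v_i),\\
X_{ij}&=(1-q_{ij}q_{ji})\,v_iv_j-\kappa(v_j,v_i)-q_{ji}\,\kappa(v_i,v_j)
\qquad(i<j).
\end{align*}
These lie in $\Span B$. They all vanish exactly when $Q$ is a quantum system of
parameters and $\kappa$ is a quantum $2$-form.

Second,
\begin{align*}
Y_{ij}(h)&=\Bigl(h(s_{ij})-\sum_{k<\ell}{\det}_{ijk\ell}(h)\,s_{k\ell}\Bigr)\\
&\qquad+\sum_{g\in G}\Bigl(\,\sum_{k<\ell}{\det}_{ijk\ell}(h)\,
\kappa_g(v_k,v_\ell)-\kappa_{h^{-1}gh}(v_i,v_j)\Bigr)\,t_g .
\end{align*}
For $k<\ell$, the only nonstandard word in $s_{k\ell}$ is $v_\ell v_k$, and its
coefficient in $h(s_{ij})$ is ${\det}_{ijk\ell}(h)$. So the quadratic part of
$Y_{ij}(h)$ contains only standard words, and it is zero exactly when
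$h(s_{ij})$ lies in $\Span\{s_{k\ell}:k<\ell\}$. This span is the degree two
part of the ideal defining $S_Q(V)$, and it generates that ideal. Thus the
quadratic parts all vanish exactly when $G$ preserves the ideal, that is, acts
on $S_Q(V)$ by automorphisms. The parts in $\K G$ all vanish exactly when (iv)
holds.

Third, the two bracketed expressions defining $Z_{ijk}$ have the same cubic
part, namely
\begin{multline*}
v_kv_jv_i-q_{jk}\,v_jv_kv_i-q_{ij}\,v_kv_iv_j\\
+q_{ij}q_{ik}\,v_iv_kv_j+q_{ik}q_{jk}\,v_jv_iv_k-q_{ij}q_{ik}q_{jk}\,v_iv_jv_k .
\end{multline*}
Only the terms involving $\kappa$ survive, and $t_h\,v=h(v)\,t_h$ gives
\[
Z_{ijk}=-\sum_{h\in G}E_{ijk}(h)\,t_h .
\]
These elements lie in $\Span B$, and they all vanish exactly when (iii) holds.
\end{proof}

The proof also describes the ideal of relations.

\begin{cor}
If $\cH_{Q,\kappa}$ is a quantum Drinfeld Hecke algebra, then $C$ is a
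$\K$-basis of $I$.
\end{cor}

\begin{remark}
We did not assume that the standard words form a basis of $S_Q(V)$. For a
quantum system of parameters $Q$, that fact is the case $G=1$, $\kappa=0$ of
Theorem~\ref{main}.
\end{remark}

\begin{remark}
Section~\ref{BasesSection} applies equally when $\kappa$ takes values in
$\K G+V\K G$, as for the algebras of~\cite{Shroff}, and the hypothesis
$Z_{ijk}=0$ may be weakened to $Z_{ijk}\in I_0$. Indeed, the error terms in (a)
and the extra term $Z_{ijk}\,w'$ in (b) still lie in $I_{d-1}$. For example, let
$V$ be a Lie algebra and take $G=1$, all $q_{ij}=1$, and
$\kappa(v_i,v_j)=[v_j,v_i]$. The $X$'s and $Y$'s vanish, and modulo the span of
the relations $r_{ab}$ with $a<b$, the element $-Z_{ijk}$ is
\[
[[v_j,v_i],v_k]+[[v_i,v_k],v_j]+[[v_k,v_j],v_i]=0 .
\]
We thus recover the classical PBW theorem for finite dimensional Lie algebras.
\end{remark}

\end{document}
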